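\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\hol}{\mathbf H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of complex bounds]{A short proof of complex a priori bounds for multicritical circle maps of bounded type}
\author{Claude}
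\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the complex a priori bounds of Estevez, Smania and Yampolsky for analytic multicritical circle maps and commuting pairs of bounded type. The usual induction over renormalization levels is replaced by the Schwarz--Pick lemma. The real bounds are obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

Complex {\it a priori} bounds assert that the deep first return maps of a real-analytic dynamical system extend to branched coverings whose ranges exceed their domains by a definite amount. They supply the compactness on which the theories of renormalization and rigidity are built. For circle maps with one critical point they were proved by de~Faria \cite{dF} for bounded type in the Epstein class, by Yampolsky \cite{Y1} for all irrational rotation numbers in that class, and by de~Faria and de~Melo \cite{dFdM} for all analytic maps. With several critical points, Yampolsky \cite{Y2} treated periodic combinatorics, and Estevez, Smania and Yampolsky \cite{ESY} all rotation numbers of bounded type. We give a simpler proof of the last result.

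Like \cite{Y1,dFdM,Y2,ESY}, we follow Lyubich and Yampolsky \cite{LY} in reducing the bounds to a linear growth estimate for inverse branches. In those papers, and in Smania's work on interval maps \cite{Sm}, one follows the backward orbit of a point from level to level, and decides each time whether it stays near the real line or ``jumps'' off it. With several critical points the inductive step splits into cases according to their positions.

We replace this by one observation. Consider the semicircle of radius $t$ about the critical point. For bounded type, the critical orbit visits both $(t/4,t/2)$ and $(-t/2,-t/4)$ before the pullback of the disk of radius $2t$ has had time to acquire a large degree. At that moment, for topological reasons, the pullback of the \emph{whole} semicircle is separated from the real line, and so it has bounded hyperbolic diameter in a half-plane. By the Schwarz--Pick lemma this remains true at all later times, and linear growth follows. There is no induction over levels, and the other critical points are only counted.

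Apart from this observation (Lemma~\ref{lem:jump}) and its use, our tools are known in substance. We include their short proofs, so that the only dynamical theorem we quote is Yoccoz's. The passage from the estimate to a holomorphic pair, left implicit in \cite{ESY}, is written out as well. Two details of the formulation in \cite{ESY} cannot hold as printed and are amended; see Remarks~\ref{rem:slits} and~\ref{rem:R}. For unimodal maps, a simple proof of Sullivan's bounds \cite{Su} was recently given by Levin \cite{Le}; we do not use it.

\section{Preliminaries}

We write $\DD_s(z)$ for the disk of radius $s$ about $z$, $\DD_s=\DD_s(0)$, $\HH$ for the upper half-plane, $U_r(A)$ for the $r$-neighborhood of $A$, and $d_\Omega$ for the hyperbolic distance of curvature $-1$ in $\Omega$. For an open interval $J$, let $\lambda J$ be the concentric interval of length $\lambda|J|$, and let $\C_J=(\C\setminus\R)\cup J$. A point $z\in\HH$ sees $J$ under the angle
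\[
\theta_J(z)=\int_J\frac{\Im z}{|z-y|^2}\,dy\le\frac{|J|}{\dist(z,J)}.
\]
The \emph{Poincar\'e neighborhood} $D_\theta(J)$ consists of $J$, the set $\{\theta_J>\theta\}$ and its mirror image. These sets are exactly the neighborhoods of $J$ of constant hyperbolic radius in $\C_J$ \cite{Su}.

An embedding $\phi$ of a convex set is \emph{$C$-quasisymmetric} if $|z-z'|\le|z-z''|$ implies $|\phi(z)-\phi(z')|\le C|\phi(z)-\phi(z'')|$. The ratio $|z-z'|/|z-z''|$ and the corresponding ratio for the images are then bounded in terms of one another, and tend to zero together \cite[Theorem 10.19]{Hei}. By Ahlfors' criterion \cite{Ah}, such a map takes a closed half-disk to a closed quasidisk. Both statements are quantitative.

\subsection{Real coverings}
A \emph{real covering} is a proper holomorphic map $G:\Omega\to\Delta$ between simply connected $\R$-symmetric domains which is real and increasing on $\Omega\cap\R$ and has only real critical values. Compositions of real coverings are real coverings. If $\Delta'\subset\Delta$ is simply connected and symmetric, exactly one component of $G^{-1}(\Delta')$ meets $\R$. We call it the \emph{real pullback} of $\Delta'$; on it, $G$ is again a real covering.

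On each half $\Delta\cap\pm\HH$ the map $G$ has univalent inverse branches, which extend continuously to $\Delta\cap\R$. Their images, the \emph{sheets} of $G$, are disjoint from $\R$. We need two more facts.
\begin{itemize}
\item[(T)] $G^{-1}(\R)$ contains no Jordan curve, by the maximum principle for $\Im G$.
\item[(C)] If $\Delta=\DD_s\cap\C_J$ with $0\in J\Subset\DD_{s'}$ and $s'\le s$, then $G^{-1}(\DD_{s'})$ is connected. Indeed, push the image of a path radially into $\DD_{s'}$. Only non-real points move, so the homotopy lifts.
\end{itemize}

\subsection{Multicritical commuting pairs and renormalization}
An analytic \emph{multicritical commuting pair} $\zeta=(\eta,\xi)$ consists of increasing real-analytic homeomorphisms of neighborhoods of $I_\eta=[0,\xi(0)]$ and $I_\xi=[\eta(0),0]$ onto their images, which commute near $0$ and are both critical at $0$. Other critical points are allowed, and every real one has odd order at least $3$.

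Put $I=I_\eta\cup I_\xi$. The map $f$ equal to $\eta$ on $I_\eta$ and to $\xi$ on $I_\xi$ is a homeomorphism of the circle obtained by identifying the ends of $I$. Its rotation number is $1/(1+\rho(\zeta))$, where $\rho(\zeta)=[a_0,a_1,\dots]$ is the rotation number of the pair. The \emph{type is bounded by $B$} if $\rho(\zeta)$ is irrational and all $a_n\le B$. Let
\[
g_0=\xi,\qquad g_1=\eta,\qquad g_{n+1}=g_n^{a_{n-1}}\circ g_{n-1},
\]
and let $W_n\ni0$ be the open interval between $g_n(0)$ and $g_{n+1}(0)$. The first return map of $f$ to $W_n$ is the \emph{pre-renormalization} $p\cR^n\zeta=(\eta_n,\xi_n)=(g_{n+1},g_n)$. We write $\nu_n=\eta_n\circ\xi_n=\xi_n\circ\eta_n$.

As in \cite{ESY}, $\cA_r^L$ denotes the class of pairs of degree at most $L$, with $\xi(0)=1$, whose maps are holomorphic in $U_r(I_\eta)$ and $U_{r|\eta(0)|}(I_\xi)$ and continuous up to the boundary. The maps are only iterated within these domains. All we use of the bound on the degree is that each map has at most $L$ critical points on its interval, counted with multiplicity. A family $S\subset\cA_r^L$ is \emph{pre-compact} if its closure in $\cA_r^L$ is compact. We consider families with the following property, which is automatic for a single pair.
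\begin{itemize}
\item[(R)] For some $\delta>0$ and all $\zeta\in S$, the critical points of $\eta$ in $U_\delta(I_\eta)$ and of $\xi$ in $U_\delta(I_\xi)$ have real critical values.
\end{itemize}

\subsection{Backward orbits}\label{sec:orbits}
Fix a pre-compact family $S\subset\cA_r^L$ satisfying (R). We replace it by the closure of the set of its pairs of type bounded by $B$, which is a compact family of pairs of that type. A constant is \emph{universal} if it depends only on $L$ and $B$, and $\asymp$ means equality up to a universal factor. The thresholds implicit in the words \emph{short} and \emph{small} may depend on $S$ and on constants already chosen, but not on $\zeta\in S$.

By Yoccoz's theorem \cite{Yoc}, an analytic circle homeomorphism with irrational rotation number is topologically conjugate to a rotation. It applies to pairs by the standard gluing \cite[\S2.4]{GY}. So there is an increasing homeomorphism $h$ of $I$ onto an interval of length $1$, with $h(0)=0$, which turns $\eta$ and $\xi$ into translations. The map $\eta\circ\xi=\xi\circ\eta$ is increasing on a neighborhood of $0$ of uniform size. Hence $\eta$ and $\xi$ are increasing on uniform neighborhoods of their intervals, and the commutation relation extends the conjugacy $h$ to them. Put $\|T\|=|h(T)|$. Since $h$ depends continuously on $\zeta$, the lengths $|T|$ and $\|T\|$ tend to zero together, uniformly in $S$.

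Let $x=x_0,x_{-1},x_{-2},\dots$ be a backward orbit of $f$. Let $F_j\in\{\eta,\xi\}$ be the branch of $f$ taking $x_{-j}$ to $x_{-j+1}$, and put
\[
G_k=F_1\circ\dots\circ F_k.
\]
If $T\ni x$ is short and $A\subset T$ is an interval, then $A_{-j}=G_j^{-1}(A)$ is an interval near $x_{-j}$ with $\|A_{-j}\|=\|A\|$. Since the type is bounded, there is a universal $b$ such that $h(x_{-1}),\dots,h(x_{-k})$ are $1/(bk)$-separated and meet every subinterval of $h(I)$ of length $b/k$. Therefore:
\begin{itemize}
\item[(B1)] No point lies in more than $1+bk\|A\|$ of the intervals $A_{-1},\dots,A_{-k}$.
\item[(B2)] If $k\|A\|\ge b$, these intervals cover $I$ except for short pieces at its ends. In particular one of them contains $0$, so $G_k$ has a real critical point with value in $A$.
\end{itemize}

By compactness, Hurwitz's theorem and (R), there is $\varrho=\varrho(S)>0$ with the following property. For $F\in\{\eta,\xi\}$ and $y\in I_F$, the map $F$ is a real covering of degree at most $L+1$ from a small neighborhood of $y$ onto $\DD_\varrho(F(y))$. The critical values of all these coverings lie in a set $\cV=\cV(\zeta)\subset\R$ of at most $2L$ points.

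Given a simply connected symmetric domain $\Omega_0$, let $\Omega_{-j-1}$ be the real pullback of $\Omega_{-j}$ under $F_{j+1}$, as long as $\Omega_{-j}\subset\DD_\varrho(x_{-j})$. If $\Omega_{-k}$ is defined, we say that $\Omega_0$ \emph{can be pulled back $k$ steps}. Then $G_k:\Omega_{-k}\to\Omega_0$ is a real covering.

\section{Complex {\it a priori} bounds}

\subsection{Holomorphic commuting pairs}
The following definitions go back to de~Faria \cite{dF}. We take them from \cite{Y2,ESY}, amended as explained in Remark~\ref{rem:slits}.

\begin{definition}\label{def:pair}
A pair $(\eta,\xi)$ extends to a \emph{holomorphic commuting pair} with range a symmetric Jordan domain $\Delta$ if there are simply connected symmetric domains $U,V,D\Subset\Delta$, meeting $\R$ in $I_U,I_V,I_D$, such that:
\begin{enumerate}
\item $I_\eta\subset I_U\cup\{0\}$ and $I_\xi\subset I_V\cup\{0\}$, and the ends of $I_U$ and $I_V$ are critical for $\eta$ and $\xi$ respectively;
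\item $\eta$ and $\xi$ extend to holomorphic maps $U\cup D\to\Delta$ and $V\cup D\to\Delta$, the map $\nu=\eta\circ\xi=\xi\circ\eta$ is defined on $D$, and
\[
\eta:U\to\Delta\cap\C_{\eta(I_U)},\quad \xi:V\to\Delta\cap\C_{\xi(I_V)},\quad \nu:D\to\Delta\cap\C_{\nu(I_D)}
\]
are real coverings;
\item $\overline U\cap\overline V=\{0\}\subset D$;
\item $U\setminus D$, $V\setminus D$, $D\setminus U$ and $D\setminus V$ are non-empty, connected and simply connected.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:Hmu}
A holomorphic pair belongs to $\hol(\mu)$ if:
\begin{enumerate}
\item an annulus of modulus at least $\mu$ separates $\overline{U\cup V\cup D}$ from $\C\setminus\Delta$;
\item $|I_\eta|=1$, $|I_\xi|\ge\mu$, $|\eta^{-1}(0)|\ge\mu$ and $\diam\Delta\le1/\mu$;
\item $\dist(\xi(0),\partial U)\ge\mu\diam U$ and $\dist(\eta(0),\partial V)\ge\mu\diam V$;
\item $\Delta$ and all sheets of the three coverings are $(1/\mu)$-quasidisks.
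\end{enumerate}
\end{definition}

\begin{remark}\label{rem:slits}
In \cite{Y2,ESY} the critical points themselves are required to be real, and the sets $U\cap\HH$, $V\cap\HH$, $D\cap\HH$ to be Jordan domains and quasidisks. This wording comes from the unicritical case, where the first two sets are single sheets. In general it cannot be satisfied. For a bi-cubic map whose critical points lie on different orbits, one of the two maps, say $\eta$, has a critical point inside its interval at every level. Then $\partial U$ contains non-real regular preimages of $\eta(0)$, and $U$ is slit at each of them. Gorbovickis and Yampolsky \cite[\S3]{GY} already allow such slits and ask only for real critical values. We do the same, and keep the quasidisk condition for each sheet.
\end{remark}

\subsection{Complex bounds for pairs of bounded type}
Our goal is the main theorem of \cite{ESY}.

\begin{theorem}[Complex bounds]\label{thm:bounds}
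Given $L\ge3$ and $B\ge1$, there is $\mu>0$ with the following property. For every $r>0$ and every pre-compact family $S\subset\cA_r^L$ satisfying {\rm(R)} there is $N$ such that, if $\zeta\in S$ has type bounded by $B$ and $n\ge N$, then $p\cR^n\zeta$ extends to a holomorphic commuting pair. Its range is a Euclidean disk contained in $U_r(I_\eta)\cup U_r(I_\xi)$, and its linear rescaling belongs to $\hol(\mu)$.
\end{theorem}

\begin{remark}\label{rem:R}
Condition (R) allows real critical points to collide. It holds in every compact family in which the number of critical points on each interval, with multiplicity, is constant. It is not stated in \cite{ESY}, but without it $N$ cannot be uniform. Indeed, perturb the bi-cubic map of Remark~\ref{rem:slits}, keeping its rotation number, so that the second critical point splits into two non-real ones. For any fixed $n$, small perturbations produce critical points with non-real values arbitrarily close to an interior point of $I_{\eta_n}$ or $I_{\xi_n}$. This is incompatible with membership in $\hol(\mu)$.
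\end{remark}

We keep the conventions of \S\ref{sec:orbits}. Theorem~\ref{thm:bounds} rests on a power law, in which $d\ge3$ is any lower bound for the orders of $\eta$ and $\xi$ at $0$.

\begin{theorem}\label{thm:power}
There are universal $R_0,c>0$ such that the following holds for $R\ge R_0$ and $n\ge N(R,S)$. Put $\ell=|W_n|$ and $\Delta=\DD_{R\ell}$. Then the maps of level $n$ extend to real coverings
\[
\eta_n:U\to\Delta\cap\C_{W_n},\qquad \xi_n:V\to\Delta\cap\C_{W_{n-1}},\qquad \nu_n:\widehat D\to\Delta\cap\C_{W_n},
\]
and each of these coverings $G$ satisfies $|G(z)|/\ell\ge c\,(|z|/\ell)^d-1$ on its domain.
\end{theorem}

This in turn follows from the linear growth of inverse branches.

\begin{lemma}\label{lem:main}
For every $K\ge1$ there is $C=C(K,L,B)$ with the following property. Let $R\ge1$, let $J\ni0$ be an interval of sufficiently small length $\ell$ (depending on $K,R,S$), and suppose that $1/K\le k\|J\|\le K$. Then for $\ell\le s\le R\ell$ the domain $\DD_s\cap\C_J$ can be pulled back $k$ steps along the backward orbit of any $x\in J$, and its pullback $X_s$ satisfies
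\[
\frac{\diam X_s}{|J_{-k}|}\le C\,\frac s\ell.
\]
\end{lemma}

\subsection{Proof of Lemma \ref{lem:main}}
We use four lemmas. The first is the standard distortion estimate for maps of bounded degree; compare \cite{CJY}.

\begin{lemma}\label{lem:degree}
Let $G:\Omega\to\DD_\sigma(y)$ be proper of degree at most $p$, with $\Omega\subset\C$ simply connected. Let $\lambda<1$, and let $\Omega'$ be a component of $G^{-1}(\DD_{\lambda\sigma}(y))$. Then, with $C=C(p,\lambda)$:
\begin{enumerate}
\item $\Omega'$ has hyperbolic diameter at most $C$ in $\Omega$, and $\diam\Omega'\le C\dist(\Omega',\partial\Omega)$;
\item $|G(w)-G(w')|\diam\Omega'\le C\sigma|w-w'|$ for $w,w'\in\Omega'$;
\item every continuous right inverse $\phi$ of $G$ on a convex subset of $\DD_{\lambda\sigma}(y)$ is $C$-quasisymmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
After uniformization, $G$ is a Blaschke product. Where its modulus is less than $\lambda$, one of its factors has modulus less than $\lambda^{1/p}$. So the connected set $\Omega'$ is covered by $p$ hyperbolic disks of bounded radius. With the Koebe theorem this gives (1). The Schwarz lemma in the disk $\DD_{\diam\Omega'/C}(w)\subset\Omega$ gives (2).

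For (3), let $|z-z'|\le|z-z''|=\delta$. If $\DD_{4\delta}(z)\subset\DD_\sigma(y)$, apply (2) to the components over $\DD_{2\delta}(z)\subset\DD_{4\delta}(z)$ which contain $\phi(z)$. Otherwise $4\delta>(1-\lambda)\sigma$, and we apply (2) to $G$ itself, with $\Omega'\ni\phi(z)$. In both cases convexity gives $\phi(z'),\phi(z'')\in\Omega'$, so $|\phi(z)-\phi(z')|\le\diam\Omega'\le C|\phi(z)-\phi(z'')|$.
\end{proof}

The second lemma uses de~Faria and de~Melo's idea that Poincar\'e neighborhoods are almost invariant \cite{dFdM}; see also \cite{CST}. At critical points we simply shrink the disk, in the spirit of \cite{Pr}.

\begin{lemma}\label{lem:pull}
Let $K\ge1$, let $T\ni x$ be short, and let $k\|T\|\le K$. Then the disk with diameter $\frac23T$ can be pulled back $k$ steps, and $G_k$ has degree at most $p=p(K,L,B)$ over it.
\end{lemma}

\begin{proof}
Call the step from $T_{-j}$ to $T_{-j-1}$ \emph{critical} if $T_{-j}$ meets $\cV$. By (B1) there are at most $m=\lceil 2L(2+bK)\rceil$ critical steps, and $\sum_{j\le k}|T_{-j}|^2$ is small. The pullbacks of a disk with diameter in $T$ lie in the domains $\C_{T_{-j}}$, so all other steps are univalent, and the degree is at most $p=(L+1)^m$. We only have to keep the pullbacks inside the disks $\DD_\varrho(x_{-j})$.

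Consider a non-critical step. Put $J=T_{-j}$ and $J'=T_{-j-1}$, and let $g$ be the inverse branch of $F_{j+1}$ on $\DD_\varrho(x_{-j})\cap\C_J$ taking $J$ to $J'$. On the upper half-disk,
\[
\theta_{J'}(g(z))\ge\theta_J(z)-4\varrho^{-2}|J|\Im z
\]
by the minimum principle. Indeed, both sides are bounded harmonic functions equal to $\pi$ on $J$, and on the rest of the boundary the right side is at most $0$. Since $\Im z\le|J|/\theta$ on $D_\theta(J)$, it follows that, for $J$ short,
\begin{equation}\label{eq:loss}
g(D_\theta(J))\subset D_{\theta'}(J'),\qquad\theta'=\theta-4\varrho^{-2}|J|^2/\theta.
\end{equation}

Now start from the disk with diameter $T$. At time $0$ and after each critical step, shrink its diameter concentrically by $|T|/(3m+3)$. By Lemma~\ref{lem:degree}(1), the new pullback is at bounded hyperbolic distance from $T_{-j}$ in the old one, hence in $\C_{T_{-j}}$. So it lies in $D_\theta(T_{-j})$ with $\theta=\theta(p,m)>0$. By \eqref{eq:loss}, the loss of angle before the next critical step is at most $8\varrho^{-2}\theta^{-1}\sum|T_{-j}|^2<\theta/2$. Until then the pullbacks therefore stay in $D_{\theta/2}(T_{-j})\subset\DD_\varrho(x_{-j})$, and the next critical step can be taken. The final disk has diameter at least $\frac23|T|$.
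\end{proof}

The third lemma is the real bound of Herman and \'Swi\k{a}tek \cite{H,Sw}; see \cite{EdFG} for universal constants. We need it uniformly in $S$. As in Herman's argument, we find one good interval and transport it.

\begin{lemma}\label{lem:real}
On an interval about $0$ whose length depends only on $S$, the map $h$ is quasisymmetric with a universal constant.
\end{lemma}

\begin{proof}
We show that $|Y|\asymp|Y'|$ for adjacent intervals near $0$ with $\|Y\|=\|Y'\|=t$ small. Lay consecutive intervals $A$ with $\|A\|=4t$ along $I$, as many as fit. One of them has two neighbors of length at least $|A|/2$. Otherwise the lengths would decay geometrically towards both ends, and their sum would be at most four times the largest one, which is small.

For this $A$ we have $\|2A\|\le12t$. Take $x\in A$ and $k=\lceil b/t\rceil$. By Lemmas~\ref{lem:pull} and~\ref{lem:degree}(3), the maps $G_j^{-1}:A\to A_{-j}$, $j\le k$, are quasisymmetric with a universal constant. By (B2) for the $h$-middle half of $A$, some $A_{-i}$ with $i\le k$ contains $Y\cup Y'$. Write $Y=E_{-i}$ and $Y'=E'_{-i}$ with $E,E'\subset A$. By (B1) and (B2),
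\[
\sum_{j=1}^k|E_{-j}|\asymp|I|\asymp\sum_{j=1}^k|E'_{-j}|.
\]
So one of the ratios $|E_{-j}|/|E'_{-j}|$ is universally bounded, and by quasisymmetry all of them are. Thus $|Y|\le C|Y'|$, and likewise $|Y'|\le C|Y|$.
\end{proof}

The fourth lemma is the observation described in the introduction.

\begin{lemma}\label{lem:jump}
Let $G:\Omega\to\DD_2$ be a real covering of degree at most $p$, with real critical points $c_\pm$ such that $\pm G(c_\pm)\in(\frac14,\frac12)$. Let $\phi$ be an inverse branch on $\DD_2\cap\HH$ whose image meets the real pullback $\Omega'$ of $\DD_{1/4}$, and let $H$ be the component of $\Omega\setminus\R$ containing this image. Then $\phi$ maps the semicircle $\{|z|=1\}\cap\HH$ to a set of hyperbolic diameter at most $C(p)$ in $H$.
\end{lemma}

\begin{proof}
Consider the vertical segment going \emph{down} from $G(c_\pm)$ to $\partial\DD_2$. Since $c_\pm$ has order at least $3$, this segment has a lift $\gamma_\pm\subset H$ starting at $c_\pm$. The lift tends to $\partial\Omega$. The arcs $\gamma_\pm$ and their mirror images cut $\Omega$ into three parts, and $\Omega'$ lies in the middle one. The image of $\phi$ misses $\gamma_\pm$, because it lies over $\HH$. It meets $\Omega'$, so it lies in the middle part too.

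Thus every path in $\Omega$ from $\phi(z)$ to $\R$ meets $\gamma_-\cup[c_-,c_+]\cup\gamma_+$. The image of this set lies in $\{|\Re w|\le\frac12,\ \Im w\le0\}$, whose distance from the semicircle is at least $\frac12$. Since $G$ does not expand hyperbolic distances,
\[
d_\Omega(\phi(z),\Omega\cap\R)\ge\tfrac12\qquad\text{for }|z|=1,\ z\in\HH.
\]
These points $\phi(z)$ also lie in the real pullback of $\DD_{3/2}$, which has bounded hyperbolic diameter by Lemma~\ref{lem:degree}(1). Map $\Omega$ symmetrically onto $\DD_1$, sending a real point of $\Omega'$ to $0$. Then $H$ becomes a half-disk, and our points lie in a compact subset of it which depends only on $p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Write $G=G_k$. By Lemma~\ref{lem:real}, $k\|(-3s,3s)\|$ is bounded in terms of $K$ and $s/\ell$. So by Lemma~\ref{lem:pull}, $\DD_{2s}$ can be pulled back $k$ steps, with degree bounded in the same terms. In particular $X_s$ is defined whenever $s/\ell$ is bounded.

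Put $A_\pm(t)=\pm(t/4,t/2)$. By Lemma~\ref{lem:real} we can fix $R_1=R_1(K,L,B)\ge4$ so that $\|A_\pm(t)\|\ge bK\|J\|$ for $t\ge R_1\ell$. Lemma~\ref{lem:degree}(2), applied over $\DD_{2R_1\ell}$ to the ends of $J_{-k}$, gives
\begin{equation}\label{eq:base}
\diam X_{R_1\ell}\le C|J_{-k}|.
\end{equation}
Let $w\in X_s$, $z=G(w)$ and $t=|z|$. If $t<R_1\ell$, then $w\in X_{R_1\ell}$ by (C). So let $t\ge R_1\ell$. Then $z\notin\R$, and by symmetry we may assume $z\in\HH$.

Let $m$ be the least integer with $m\|A_\pm(t)\|\ge b$ for both signs. Then $m\le k$, and $m\|(-3t,3t)\|$ is universally bounded by Lemma~\ref{lem:real}. Pull back $\DD_{2t}$ and factor $G$ as
\[
\Omega_{-k}\xrightarrow{\ P\ }\Omega_{-m}\xrightarrow{\ G_m\ }\DD_{2t}.
\]
The degree of $G_m$ is universally bounded by Lemma~\ref{lem:pull}, and $G_m$ has real critical points over both $A_\pm(t)$ by (B2). Let $\phi$ be the inverse branch of $G$ on $\DD_{2t}\cap\HH$ with $\phi(z)=w$. By (C) it maps $\DD_{t/4}\cap\HH$ into $X_{t/4}$. So Lemma~\ref{lem:jump}, rescaled by $t$, applies to the branch $\phi_m=P\circ\phi$ of $G_m^{-1}$. It gives
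\[
d_H(\phi_m(z),\phi_m(it))\le C
\]
in one half $H$ of $\Omega_{-m}$.

Now $\phi=\psi\circ\phi_m$, where $\psi$ is an inverse branch of $P$ mapping $H$ into a half-plane $\HH'=\pm\HH$. The hyperbolic distance from $it$ to $i\ell$ in $\DD_{2t}\cap\HH$ is at most $\log(4t/3\ell)$. Put $w'=\phi(i\ell)$. The Schwarz--Pick lemma for $\psi$ and for $\phi$ gives
\[
d_{\HH'}(w,w')\le d_{\HH'}(w,\phi(it))+d_{\HH'}(\phi(it),w')\le C+\log(t/\ell).
\]
In a half-plane, $|w-w'|\le e^{d_{\HH'}(w,w')}|\Im w'|$. Since $w'\in X_{R_1\ell}$ by (C), estimate \eqref{eq:base} yields $\dist(w,J_{-k})\le C(t/\ell)|J_{-k}|$, as required.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:power} and \ref{thm:bounds}}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Each of $\eta_n$, $\xi_n$, $\nu_n$ is a composition $G_k$ along the backward orbit of a point of $J$, where $J=W_n$, $W_{n-1}$, $W_n$ respectively. We have $0\in\overline{J_{-k}}$, and $k\|J\|\asymp1$ since the type is bounded. By Lemma~\ref{lem:real}, $|J_{-k}|\asymp|J|\asymp\ell$. So Lemma~\ref{lem:main} provides the three coverings. By (C), it remains to prove that
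\begin{equation}\label{eq:root}
\diam X_s\le C(s/\ell)^{1/d}\ell\qquad\text{for }|J|\le s\le R\ell.
\end{equation}

Let $F=F_k$ and $J'=J_{-k+1}$. By Lemma~\ref{lem:main} for $k-1$ steps, $F(X_s)\subset\DD_\sigma(F(0))$ with $\sigma=C(s/\ell)|J'|$, which is small. Let $\Omega$ be the real pullback of $\DD_{2\sigma}(F(0))$ under $F$, and put $\delta=\dist(0,\partial\Omega)$. By Lemma~\ref{lem:degree}(1), $\diam X_s\le C\delta$. Let $y$ be an end of $J_{-k}$ with $|F(y)-F(0)|\ge|J'|/2$. Either $\delta\le|y|$, or the Schwarz lemma in $\DD_\delta$ gives
\[
|J'|/2\le2\sigma(|y|/\delta)^d.
\]
In both cases $\delta\le C(s/\ell)^{1/d}|y|$. Since $|y|\le C\ell$, this proves \eqref{eq:root}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
By Theorem~\ref{thm:power} with $d=3$, we can fix a universal $R$ such that $U\cup V\cup\widehat D\subset\DD_{R\ell/2}$. For large $n$ the disk $\Delta=\DD_{R\ell}$ is as small as required. By Lemmas~\ref{lem:pull} and~\ref{lem:real}, the three maps are also real coverings of universally bounded degree over $\DD_{3R\ell}$. Choose an interval $I_D\ni0$ so short that $\nu_n(\overline{I_D})$ lies in $W_n$ and contains no critical value of $\nu_n$ except $\nu_n(0)$. Let $D\subset\widehat D$ be the real pullback of $\Delta\cap\C_{\nu_n(I_D)}$. Reflecting if necessary, assume $\xi_n(0)>0$. What remains is to check the two definitions.

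\smallskip\noindent\emph{Definition~\ref{def:Hmu}.}
Rescale by $1/\xi_n(0)$. Item (1) holds by the choice of $R$, item (2) by Lemma~\ref{lem:real}, and item (4) by Lemma~\ref{lem:degree}(3). The points in item (3) are both mapped to $\nu_n(0)$. By Lemma~\ref{lem:real}, its distance from the boundaries of the slit disks is comparable to $\ell$. So item (3) follows from Lemma~\ref{lem:degree}(2).

\smallskip\noindent\emph{Definition~\ref{def:pair}(1) and (2).}
The inclusions in (1) are clear in the coordinate $h$. The ends of $I_U=g_{n+1}^{-1}(W_n)$ are $0$ and the point $y$ with $g_{n+1}(y)=g_n(0)$. The latter is critical, since $g_n$ is the last factor of $g_{n+1}$ and is critical at $0$. For $I_V$, replace $n$ by $n-1$. The two factorizations of $\nu_n$ are the compositions $G_k$ along orbits starting on the two sides of $0$. They have the same germ, so they define the same covering. Hence $\eta_n(D)\subset V$ and $\xi_n(D)\subset U$, and (2) follows.

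\smallskip\noindent\emph{Definition~\ref{def:pair}(3).}
Both $\eta_n$ and $\xi_n$ begin with $\nu_0=\eta\circ\xi=\xi\circ\eta$, which is a real covering from a neighborhood of $0$ of uniform size onto a disk about $v=\nu_0(0)$. Being intermediate pullbacks, $\nu_0(U)$ misses $(-\infty,v]$ and $\nu_0(V)$ misses $[v,\infty)$. Let $e\ge3$ be the order of $\nu_0$ at $0$. Lift the left and right radii of the disk to arcs $\gamma$ and $\gamma'$ leaving $0$ at the angles $\pi/e$ and $\pi-\pi/e$. Apart from $0$ these arcs are disjoint, and by (T) they stay in $\HH$. The domain $U$ lies to the right of $\gamma$ and its mirror image, and $V$ lies to the left of $\gamma'$ and its mirror image. So $\overline U\cap\overline V=\{0\}$. Moreover $\overline U\cap\R\subset[0,\infty)$ and $\overline V\cap\R\subset(-\infty,0]$.

\smallskip\noindent\emph{Definition~\ref{def:pair}(4).}
We treat $U$; the argument for $V$ is symmetric. By the choice of $I_D$, a root of $\nu_n-\nu_n(0)$ is a conformal coordinate on $D$. In it $D$ is star-shaped, and each sheet is a sector with two radial sides. Let $\Sigma=(-\infty,\eta_n(0)]$. Since $\eta_n(D)\subset V$, the map $\eta_n$ sends $\overline D$ into $(\Delta\cap\C_{W_n})\cup\Sigma$. The preimage of $\Sigma$ in $D$ consists of radii. They cut $D$ into open sectors, and $D\cap U$ is a union of some of these. So $D\setminus U$ is star-shaped.

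Let $E\subset U$ be one of these sectors. If $w\in\partial E$ and $\eta_n(w)\in\Sigma$, then $\nu_n(w)$ is real, so $w$ lies on a side of a sheet. By (T) for $\xi_n$, the part of this side from $0$ to $w$ is also mapped into $\Sigma$. Hence $\partial E\cap U$ is the boundary path of $E$, based at $0$, with an initial and a final segment removed. It is thus a path in $U\setminus D$, along which any path in $U$ crossing $E$ can be rerouted. So $U\setminus D$ is connected, and it contains $I_U\setminus I_D\ne\emptyset$. It is simply connected because $U$ is, and because $D$ is a connected set not contained in $U$.
\end{proof}

\begin{remark}
The interval $I_D$ was taken short only for the sake of Definition~\ref{def:pair}(4). All other properties hold with $\widehat D$ in place of $D$, and the proof of Definition~\ref{def:Hmu}(3) then also gives $\dist(0,\partial\widehat D)\ge\mu\diam\widehat D$.
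\end{remark}

\section{Application to circle maps}

\begin{corollary}
Let $f$ be an analytic circle homeomorphism with rotation number of type bounded by $B$. Suppose that it has at most $L$ critical points, counted with multiplicity, and that $0$ is a critical point of order $d$. Then all sufficiently deep renormalizations of $f$ at $0$ extend to holomorphic pairs in $\hol(\mu)$ and obey the power law of Theorem~\ref{thm:power} with exponent $d$. The constants $\mu$ and $c$ depend only on $L$ and $B$.
\end{corollary}

\begin{proof}
Take any pre-renormalization of $f$. Before their first return, the iterates of each of its two intervals have disjoint interiors. So its degree is bounded in terms of $L$, and after rescaling it lies in $\cA_r^{L'}$ for some $r>0$ and $L'=L'(L)$. Apply Theorems~\ref{thm:bounds} and~\ref{thm:power} to this single pair.
\end{proof}

The same proof makes the depth uniform in pre-compact families of circle maps satisfying the analogue of (R). For the consequences of complex bounds for convergence of renormalization and $C^{1+\alpha}$ rigidity, see \cite[\S4]{ESY} and \cite{GY}.

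\end{document}
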